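# A Short Proof of the Estimation Rate for Sliced Mutual Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Sliced mutual information (SMI) can be estimated at a rate whose exponent does not depend on the dimension. Goldfeld and Greenewald proved this by reducing the problem to scalar variables and then invoking the minimax theory of entropy estimation over Lipschitz balls. That theory rests on polynomial approximation, U-statistics, and the Hardy–Littlewood maximal inequality. We give a self-contained proof that uses only elementary inequalities. The reduction is recovered with its original hypotheses and constants. For the end-to-end rate, we show that an ordinary histogram suffices: with $n$ samples and $m$ slices, the error is at most $M/(2\sqrt m)+Cn^{-s/(s+2)}$ over the same class of densities, for every smoothness $s\in(0,2]$. This removes the logarithmic factor from the original bound. The key step is an inequality for three nonnegative numbers that telescopes under integration.

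## 1 Introduction

The SMI between random vectors $X\in\mathbb R^{d_x}$ and $Y\in\mathbb R^{d_y}$, introduced by Goldfeld and Greenewald [1], is

$$
\mathsf{SI}(X;Y):=\mathbb E\big[i(\Theta,\Phi)\big],\qquad i(\theta,\phi):=\mathsf I(\theta^\intercal X;\phi^\intercal Y),
$$

where $\mathsf I$ is mutual information (MI) and $\Theta,\Phi$ are independent uniform unit vectors. The main result of [1] is an estimation guarantee, given in two statements. Theorem 1 there bounds the error by $M/(2\sqrt m)+\delta(n)$, assuming that $i\le M$ and that a scalar MI estimator with error $\delta(n)$ is available. Corollary 2 there supplies such an estimator over Lipschitz balls. Together they give the advertised rate $m^{-1/2}+n^{-1/2}$, up to logarithms, at smoothness $s=2$.

Almost all of the difficulty lies in $\delta(n)$, because the densities may vanish and $t\log t$ is not smooth at zero. For this step, [1] cites Han, Jiao, Weissman, and Wu [2]. Their estimator splits the sample three ways and combines best polynomial approximation with bias-corrected U-statistics. They also analyze a simpler kernel plug-in estimator [2, Theorem 3]. In both cases the smoothing bias must be controlled, which they do through a Fisher information inequality derived from the Hardy–Littlewood maximal inequality.

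Other routes impose different assumptions. The nearest neighbor analysis of [3] treats Hölder densities on a torus and uses the Besicovitch covering lemma. The neural SMI estimator of [4] requires a log-density with four bounded derivatives. Binning is analyzed in [5] for Lipschitz continuous densities and in [2, Lemma 9] for a class of bounded densities.

### 1.1 Contributions

We prove the reduction and the end-to-end rate from first principles, without using any result of [1] or [2]. Two observations replace the machinery above. First, the entropy error on a histogram cell is controlled by the quotient $(f(y)-f(x))_+^2/f(y)$. Second, by the AM–GM inequality, this quotient is controlled in $L^2$ by a second difference of $f$. The argument never differentiates $f$ and never separates regions of low and high density.

The scope of the simplification is as follows. Our Theorem 1 is exactly [1, Theorem 1]. Its original proof was already elementary, and our version condenses it without adding a new idea. The gain is in the proof of the unconditional rate, our Theorem 2. It covers the full class of [1, Corollary 2] with a better rate, but it does so with a histogram. We do not reanalyze the polynomial estimator used there.

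## 2 Preliminaries and Background

Logarithms are natural, $t_+:=\max(t,0)$, and $0/0=0\log 0=0$. We write $\|u\|$ for the Euclidean norm of a vector and $\|f\|_p$ for the $L^p$ norm of a function over the whole space. The symbol $\mathsf H$ denotes Shannon entropy for a probability vector and differential entropy for a density. A square-integrable density with bounded support has finite entropy, since $-1\le t\log t\le t^2$. When the three entropies are finite, $\mathsf I(A;B)=\mathsf H(A)+\mathsf H(B)-\mathsf H(A,B)$.

We twice use the inequality $|z|\le|\sinh z|$ in the form

$$
|\log t|\le |t-1|/\sqrt t,\qquad t>0. \tag{1}
$$

**Lipschitz balls.** The first and second differences of $f$ are

$$
\Delta^1_uf(x):=f(x+\tfrac u2)-f(x-\tfrac u2),\qquad \Delta_u^2f(x):=f(x-u)-2f(x)+f(x+u).
$$

For $s\in(0,2]$ and $p\in[2,\infty)$, the class $\mathsf{Lip}_{s,p,d}(L)$ of [1, 2] consists of the densities $f$ on $\mathbb R^d$ that vanish outside $[0,1]^d$ and satisfy

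$$
\|f\|_p+\sup_{u\ne0}\|u\|^{-s}\big\|\Delta_u^{\lceil s\rceil}f\big\|_p\le L .
$$

Since $\Delta_u^2=\Delta^1_u\Delta^1_u$, every such density obeys

$$
\|f\|_p\le L,\qquad \|\Delta_u^2f\|_p\le 2L\|u\|^s. \tag{2}
$$

**Histograms.** A *cell* of side $h$ in $\mathbb R^k$ is a cube $Q=h(j+[0,1)^k)$ with $j\in\mathbb Z^k$. Given $n$ i.i.d. samples from a density $f$, let $P(Q):=\int_Qf$, and let $\hat P(Q)$ be the fraction of samples in $Q$. The histogram entropy estimate is

$$
\hat{\mathsf H}_h:=\mathsf H(\hat P)+k\log h .
$$

## 3 Estimation of Sliced Mutual Information

Let $(X_\ell,Y_\ell)_{\ell\le n}$ be i.i.d. copies of $(X,Y)$. Let $(\Theta_j,\Phi_j)_{j\le m}$ be i.i.d. copies of $(\Theta,\Phi)$, independent of the data. Given a scalar MI estimator $\hat{\mathsf I}$, the SMI estimator of [1] is

$$
\widehat{\mathsf{SI}}_{n,m}:=\frac1m\sum_{j=1}^m\hat Z_j,\qquad 
\hat Z_j:=\hat{\mathsf I}\big((\Theta_j^\intercal X_\ell,\Phi_j^\intercal Y_\ell)_{\ell\le n}\big). \tag{3}
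$$

### 3.1 Guarantees for a generic scalar estimator

**Theorem 1 (Convergence rate [1]).** *Suppose that $\hat{\mathsf I}$ has mean absolute error at most $\delta(n)$ on $n$ i.i.d. samples from any law in a class $\mathcal F$. Suppose that for all unit vectors $\theta,\phi$, the law of $(\theta^\intercal X,\phi^\intercal Y)$ lies in $\mathcal F$ and $i(\theta,\phi)\le M$. Then*

$$
\mathbb E\big|\mathsf{SI}(X;Y)-\widehat{\mathsf{SI}}_{n,m}\big|\le\frac{M}{2\sqrt m}+\delta(n).
$$

The proof is in Appendix A.1.

### 3.2 End-to-end guarantees over Lipschitz balls

Let $\hat{\mathsf I}_h$ be the MI of the empirical contingency table with bins of width $h$. The $\log h$ terms cancel, so

$$
\hat{\mathsf I}_h=\hat{\mathsf H}_h(A^n)+\hat{\mathsf H}_h(B^n)-\hat{\mathsf H}_h(A^n,B^n). \tag{4}
$$

**Theorem 2 (Effective rate).** *Let $s\in(0,2]$ and $p\in[2,\infty)$. Suppose that $(X,Y)$ has a density in $\mathsf{Lip}_{s,p,d_x+d_y}(L)$ and that $i\le M$. Use $\hat{\mathsf I}_h$ in (3), with $h=n^{-1/(s+2)}$. Then, for all $m,n\ge1$,*

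$$
\mathbb E\big|\mathsf{SI}(X;Y)-\widehat{\mathsf{SI}}_{n,m}\big|\le\frac{M}{2\sqrt m}+C\,n^{-\frac{s}{s+2}},
$$

*where $C$ depends only on $d_x$, $d_y$, and $L$.*

**Remark 1 (Comparison of rates).** After collecting logarithms, the second term in [1, Corollary 2] is a constant times

$$
n^{-\frac s{s+2}}(\log n)^{\frac{2}{s+2}\left(1-\frac1p\right)}+n^{-\frac12}.
$$

The histogram therefore meets that bound for all admissible parameters. At $s=2$, it attains $m^{-1/2}+n^{-1/2}$ with no logarithm.

Theorem 2 is proved in Appendix A.4 by applying the next result to each term of (4). Write $\omega_f(h):=\sup_{u\in[-h,h]^k}\|\Delta_u^2f\|_2$.

**Proposition 1 (Histogram entropy).** *Let $f\in L^2(\mathbb R^k)$ be a density that vanishes outside $N$ cells of side $h$, and set $v:=Nh^k$. Then*

$$
\mathbb E\big|\hat{\mathsf H}_h-\mathsf H(f)\big|\le 3\sqrt{2^kv}\;\omega_f(h)+\frac{v}{nh^k}+\|f\|_2\sqrt{\frac vn}.
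$$

Its proof (Appendix A.3) rests on the following lemma (Appendix A.2).

**Lemma 1 (First versus second differences).** *Let $f\in L^2(\mathbb R^k)$ be nonnegative, and set $q(x,y):=(f(y)-f(x))_+^2/f(y)$. Then, for every $u\in\mathbb R^k$,*

$$
\|q(\cdot,\cdot+u)\|_2\le3\,\|\Delta_u^2f\|_2 .
$$

**Remark 2 (Origin of the lemma).** Lemma 1 is modeled on the classical inequality $\int (f')^4/f^2\le9\int(f'')^2$ for smooth, compactly supported $f\ge0$. See Maz'ya [6, Section 8.2.1], Lions and Villani [7], and the extensions in [8]. That inequality follows by integrating the derivative of $(f')^3/f$, and the function $G$ in our proof is a discrete analogue of this expression. We are not aware of an earlier statement of the finite-difference form. It holds at every step size and requires no derivatives, so it treats all $s\in(0,2]$ at once.

**Remark 3 (Dependence on dimension).** The proof gives $C=225L\sqrt{VW}+3W$. Here $W=(\sqrt{d_x}+2)(\sqrt{d_y}+2)$, and $V$ bounds the volume of the sections of a unit cube by the fibers of the three projections. We use a trivial value of $V$. Ball [9] proved that every hyperplane section of a unit cube has volume at most $\sqrt2$. Applying this in $\mathbb R^{d_x}$ and $\mathbb R^{d_y}$ separately allows $V=2$, and hence

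$$
C=O\big(L(d_xd_y)^{1/4}+(d_xd_y)^{1/2}\big).
$$

This refinement is not needed for Theorem 2.

## 4 Summary and Concluding Remarks

The SMI estimation rate over Lipschitz balls follows from counting samples in bins and one telescoping inequality. The proof requires no polynomial approximation, sample splitting, kernel smoothing, or maximal functions, and its constants are explicit.

Proposition 1 holds in every dimension $k$. It therefore also shows that histograms attain, in mean absolute error, the rate $n^{-s/(s+k)}+n^{-1/2}$ obtained for kernel plug-in estimators in [2, Theorem 3]. It does not recover the logarithmic improvement in the minimax entropy rate of [2, Theorem 1], which the SMI bound of [1] does not require.

## References

[1] Z. Goldfeld and K. Greenewald. Sliced mutual information: A scalable measure of statistical dependence. arXiv:2110.05279, 2021.

[2] Y. Han, J. Jiao, T. Weissman, and Y. Wu. Optimal rates of entropy estimation over Lipschitz balls. *Ann. Statist.*, 48, 2020. Numbering follows arXiv:1711.02141.

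[3] J. Jiao, W. Gao, and Y. Han. The nearest neighbor information estimator is adaptively near minimax rate-optimal. arXiv:1711.08824, 2017.

[4] Z. Goldfeld, K. Greenewald, T. Nuradha, and G. Reeves. $k$-sliced mutual information: A quantitative study of scalability with dimension. arXiv:2206.08526, 2022.

[5] G. Pichler, P. Piantanida, and G. Koliander. On the estimation of information measures of continuous distributions. arXiv:2002.02851, 2020.

[6] V. G. Maz'ya. *Sobolev Spaces*. Springer, 1985.

[7] P.-L. Lions and C. Villani. Régularité optimale de racines carrées. *C. R. Acad. Sci. Paris Sér. I*, 321, 1995.

[8] A. Kałamajska and J. Peszek. On some nonlinear extensions of the Gagliardo–Nirenberg inequality with applications to nonlinear eigenvalue problems. arXiv:1104.1967, 2011.

[9] K. Ball. Cube slicing in $\mathbb R^n$. *Proc. Amer. Math. Soc.*, 97, 1986.

[10] R. Bhatia and C. Davis. A better bound on the variance. *Amer. Math. Monthly*, 107, 2000.

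[11] L. Paninski. Estimation of entropy and mutual information. *Neural Computation*, 15, 2003.

## Appendix A: Proofs

### A.1 Proof of Theorem 1

The variables $Z_j:=i(\Theta_j,\Phi_j)$ are i.i.d. with mean $S:=\mathsf{SI}(X;Y)$, and $Z_j^2\le MZ_j$. Conditioning on $(\Theta_j,\Phi_j)$ gives $\mathbb E|\hat Z_j-Z_j|\le\delta(n)$. By the triangle and Cauchy–Schwarz inequalities,

$$
\mathbb E\big|\widehat{\mathsf{SI}}_{n,m}-S\big|
\le\delta(n)+\sqrt{\frac{\mathbb E Z_1^2-S^2}{m}}
\le\delta(n)+\sqrt{\frac{S(M-S)}{m}}
\le\delta(n)+\frac M{2\sqrt m}.\qquad\blacksquare
$$

The error decomposition is that of [1], and the variance step is the Bhatia–Davis bound [10].

### A.2 Proof of Lemma 1

For $a,b,c\ge0$, put $G(b,c):=(c-b)_+^3/c$ and $r:=(c-b)_+^2/c$. We claim that

$$
r^2\le 3r\,(a-2b+c)+G(a,b)-G(b,c). \tag{5}
$$

If $c\le b$, this reads $0\le G(a,b)$. If $c>b$, then

$$
3r(b-a)\le\frac{(b-a)_+^3}{b}+\frac{(c-b)^3}{c}+\frac{b(c-b)^3}{c^2}=G(a,b)+2r(c-b)-r^2 .
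$$

The inequality is trivial when $b\le a$. When $b>a$ it is AM–GM, since the three summands have product $r^3(b-a)^3$. Rearranging and using $G(b,c)=r(c-b)$ gives (5).

Now take $(a,b,c)=(f(x-u),f(x),f(x+u))$, so that $r=r(x)=q(x,x+u)$, and integrate (5) over $x$. The two $G$ terms are translates of each other and are integrable, because $0\le G(b,c)\le c^2$. They cancel, leaving

$$
\|r\|_2^2\le3\int r\,\Delta_u^2f\le3\,\|r\|_2\,\|\Delta_u^2f\|_2 .
$$

Since $0\le r\le f(\cdot+u)$, the norm $\|r\|_2$ is finite, and the lemma follows. $\blacksquare$

### A.3 Proof of Proposition 1

**Binning error.** Fix a cell $Q$ with $P(Q)>0$. Let $\mu=\mu_Q$ and $\sigma^2$ be the averages of $f$ and $f^2$ over $Q$. By Jensen's inequality, applied for the upper bound under the probability density $f/P(Q)$ on $Q$, and then by (1),

$$
0\le\int_Qf\log\frac f\mu\le h^k\mu\log\frac{\sigma^2}{\mu^2}\le h^k\,\frac{\sigma^2-\mu^2}{\sigma}.
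$$

Writing the variance as a double integral and applying Cauchy–Schwarz,

$$
h^{2k}(\sigma^2-\mu^2)=\iint_{Q\times Q}\big(f(y)-f(x)\big)_+^2=\iint_{Q\times Q}q(x,y)f(y)\le h^k\sigma\Big(\iint_{Q\times Q}q^2\Big)^{1/2}.
$$

Hence $\int_Qf\log(f/\mu_Q)\le(\iint_{Q\times Q}q^2)^{1/2}$.

Two points of one cell differ by a vector in $[-h,h]^k$. Summing over the at most $N$ cells of positive mass, and using Cauchy–Schwarz and Lemma 1, we obtain

$$
\begin{aligned}
0\le\mathsf H(P)+k\log h-\mathsf H(f)&=\sum_Q\int_Qf\log\frac f{\mu_Q}\\
&\le\Big(N\int_{[-h,h]^k}\|q(\cdot,\cdot+u)\|_2^2\,\mathrm du\Big)^{1/2}\le3\sqrt{2^kv}\;\omega_f(h).
\end{aligned} \tag{6}
$$

**Sampling error.** We use the standard expansion of the plug-in entropy (cf. [11]). With sums over cells of positive mass, almost surely

$$
\mathsf H(P)-\mathsf H(\hat P)=\sum_Q\hat P(Q)\log\frac{\hat P(Q)}{P(Q)}+\sum_Q\big(\hat P(Q)-P(Q)\big)\log\big(NP(Q)\big).
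$$

The first sum is a relative entropy, so it is nonnegative. By $\log t\le t-1$, it is at most $\sum_Q(\hat P(Q)-P(Q))^2/P(Q)$, whose expectation is $\sum_Q(1-P(Q))/n\le N/n$.

The second sum is a centered average of $n$ i.i.d. variables. By (1), their second moment is

$$
\sum_QP(Q)\log^2\big(NP(Q)\big)\le\frac1N\sum_{\text{all }N\text{ cells}}\big(NP(Q)-1\big)^2=N\sum_QP(Q)^2-1\le v\|f\|_2^2,
$$

where the last step uses $P(Q)^2\le h^k\int_Qf^2$. Therefore

$$
\mathbb E\big|\mathsf H(\hat P)-\mathsf H(P)\big|\le \frac Nn+\|f\|_2\sqrt{\frac vn}.
$$

Adding (6) completes the proof. $\blacksquare$

### A.4 Proof of Theorem 2

Let $\rho$ be the density of $(X,Y)$, set $d:=d_x+d_y$, and fix $\theta,\phi$. Let $T:\mathbb R^d\to\mathbb R^k$, with $k\in\{1,2\}$, send $(x,y)$ to one of $\theta^\intercal x$, $\phi^\intercal y$, or $(\theta^\intercal x,\phi^\intercal y)$. The rows of $T$ are orthonormal, so $T(X,Y)$ has density $f=T_\sharp\rho$, where

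$$
T_\sharp w(z):=\int_{\ker T}w(T^\intercal z+t)\,\mathrm dt .
$$

If $\ker T=\{0\}$, the integral means evaluation at $t=0$.

**Smoothness.** We integrate along fibers, following the idea of [1, Lemma 1]. A fiber of $T$ meets any translate of the unit cube in a set of diameter at most $\sqrt d$, and hence of volume at most $V:=d^{d/2}$. If $w$ vanishes outside three such translates, Cauchy–Schwarz on each fiber and then Hölder's inequality give

$$
\|T_\sharp w\|_2\le\sqrt{3V}\,\|w\|_2\le3\sqrt V\,\|w\|_p .
$$

Apply this to $w=\rho$ and to $w=\Delta^2_{T^\intercal u}\rho$, for which $T_\sharp w=\Delta_u^2f$. For $u\in[-h,h]^k$ we have $\|T^\intercal u\|^s=\|u\|^s\le2h^s$. Thus (2) yields

$$
\|f\|_2\le3L\sqrt V,\qquad\omega_f(h)\le12L\sqrt V\,h^s .
$$

**Support.** The variables $\theta^\intercal X$ and $\phi^\intercal Y$ lie in intervals of lengths $\sqrt{d_x}$ and $\sqrt{d_y}$. An interval of length $\lambda$ meets at most $\lambda/h+2$ cells. Since $h\le1$, Proposition 1 applies to $f$ with

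$$
v\le W:=(\sqrt{d_x}+2)(\sqrt{d_y}+2).
$$

**Conclusion.** Our choice of $h$ gives $h^s=1/(nh^2)=n^{-s/(s+2)}\ge n^{-1/2}$. Each of the three entropy estimates in (4) therefore has mean absolute error at most

$$
72L\sqrt{VW}\,h^s+\frac W{nh^2}+3L\sqrt{\frac{VW}n}\le\big(75L\sqrt{VW}+W\big)\,n^{-\frac s{s+2}} .
$$

This bound is uniform in $\theta$, $\phi$, and $\rho$. The result follows from Theorem 1, with $\mathcal F$ the class of all the projected laws and

$$
\delta(n)=\big(225L\sqrt{VW}+3W\big)\,n^{-s/(s+2)}.\qquad\blacksquare
$$
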